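\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{introthm}{Theorem}
\def\E{{\mathbb{E}}}
\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\bP{{\mathbf{P}}}
\def\bias{{\mathrm{bias}}}
\def\cor{{\mathrm{cor}}}
\def\rank{{\mathrm{rank}}}
\def\arank{{\mathrm{arank}}}
\def\prank{{\mathrm{prank}}}
\def\wt{{\mathrm{wt}}}
\def\nd{{\mathrm{nd}}}

\begin{document}

\title{On the Inverse Conjecture for the Gowers Norm\\ on Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a small prime field $\F_p$, a function with high $U^k$ norm need not
correlate with any polynomial of degree less than $k$. Haramaty and Shpilka
showed that for quartic polynomials and $k=4$ the conclusion can be rescued by
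passing to subspaces of dimension $\Omega(n)$, and asked what happens in higher
degrees. We answer their question for all primes, degrees and norms, and
determine the dimension up to a constant factor.
\begin{enumerate}
\item Let $\deg(f)\le d$ and $\|f\|_{U^k}\ge\delta$. If $k\le p+1$, or if
$[k,d]$ contains no multiple of $p$, then $f$ correlates with a polynomial of
degree less than $k$. In all other cases it does so on a subspace of dimension
$\Omega(n^{1/(t-1)})$, where $t=\min(k-p,\lfloor d/p\rfloor)$, and this is
optimal. For example, some polynomial of degree six over $\F_2$ has constant
$U^6$ norm, but correlates with no quintic on any subspace of dimension at least
$C\sqrt n$.

\item An arbitrary bounded function on $\F_2^n$ with high $U^k$ norm, $k\ge4$,
correlates with polynomials of degree less than $k$ on subspaces of dimension
$\Omega(n^{1/(k-3)})$. Beyond this order of dimension the correlation can be
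exponentially small.

\item If $\deg(f)=d\ge 4$ and $\|f\|_{U^d}\ge p^{-r}$, then $f$ is \emph{equal}
to a polynomial of lower degree on each coset of a subspace of dimension
$\Omega\big((n/r)^{1/(\lfloor d/2\rfloor-1)}+n^{1/(d-1)}\big)$. This is optimal
in both $n$ and $r$.
\end{enumerate}
The upper and lower bounds in the first item come from the same fact: a
polynomial of degree $d$ is built from nonclassical polynomials $P$ for which
$pP$ has degree at most $d/p$.
\end{abstract}

\thispagestyle{empty}
\newpage
\pagenumbering{arabic}

\section{Introduction}

The Gowers norm $U^k$ measures how much a function resembles a polynomial of
degree less than $k$ on random $k$-dimensional subspaces. The inverse conjecture
for the Gowers norm asserted that such a resemblance persists on the whole space.
Over small fields this is false. It is then natural to ask how far the
resemblance does persist, that is, on how large a subspace.

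Throughout, $\F=\F_p$ is a prime field, $e(\theta)=e^{2\pi i\theta}$ and
$\omega=e(1/p)$. A \emph{flat} is an affine subspace.

\begin{definition}[Gowers norm]
For $\varphi:\F^n\to\C$ let
$\partial_h\varphi(x)=\varphi(x+h)\overline{\varphi(x)}$, and set
$$\|\varphi\|_{U^k}=\left|\E_{x,h_1,\ldots,h_k}
\left[\partial_{h_1}\cdots\partial_{h_k}\varphi(x)\right]\right|^{1/2^k}\;.$$
\end{definition}

\begin{definition}[Correlation on a flat]
For $\varphi:\F^n\to\C$ and a flat $W\subseteq\F^n$ let
$$\cor_k(\varphi,W)=\max_{g}\left|\E_{x\in W}
\left[\varphi(x)\omega^{-g(x)}\right]\right|\;,$$
where $g\in\F[x_1,\ldots,x_n]$ ranges over polynomials of degree less than $k$.
\end{definition}

For $f:\F^n\to\F$, both $\|f\|_{U^k}$ and $\cor_k(f,W)$ refer to the function
$\omega^f$. The inverse conjecture says that a lower bound on
$\|\varphi\|_{U^k}$ implies one on $\cor_k(\varphi,\F^n)$. Green and Tao
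\cite{GT} and Lovett, Meshulam and Samorodnitsky \cite{LMS} refuted it over
$\F_2$, using the symmetric polynomial $S_4$ and $k=4$.

Haramaty and Shpilka \cite{HS} proved that this failure is mild. For every quartic
$f$ with $\|f\|_{U^4}\ge\delta$, a subspace of codimension $O(\log(1/\delta))$
splits into flats of dimension $n/\exp(O(\log^2(1/\delta)))$, on each of which
$f$ is cubic. They ended with the case of general degree $d$ and the $U^d$ norm.
They expected that equality with a lower degree polynomial on flats of linear
dimension would fail, and suggested that correlation on a subspace of high
dimension might survive.

Much has been proved since. Tao and Ziegler \cite{TZ} repaired the conjecture in
a different way, by allowing \emph{nonclassical} polynomials, which take values
in $\R/\Z$. Berger, Sah, Sawhney and Tidor \cite{BSST} showed that, for arbitrary
functions on the whole space, ordinary polynomials suffice exactly when
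$k\le p+1$. The relation between bias and rank \cite{GT,KL} was made polynomial
for multilinear forms by Janzer \cite{Jan} and Mili\'cevi\'c \cite{Mil},
quasi-linear by Moshkovitz and Zhu \cite{MZ}, and linear by Chen and Ye
\cite{CY}. Strong quantitative inverse theorems appear in \cite{GP,Mil26,MM}.

Less is known about subspaces. Cohen and Tal \cite{CT} showed that every degree
$d$ polynomial is constant on a flat of dimension $\Omega(n^{1/(d-1)})$, and that
random polynomials match this bound. For biased polynomials of degree at most
five the dimension is $\Omega(n)$ \cite{CT,Hat}. To our knowledge, the question
of \cite{HS} has remained open. In particular, it was not known whether a high
Gowers norm always gives correlation on a flat of dimension $\Omega(n)$.

\subsection{Our results}

Our main theorem determines, for polynomials, the dimension up to which the
inverse conjecture is true.

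\begin{introthm}[polynomials with high $U^k$ norm]\label{thm:main}
Let $2\le k\le d$ and $\delta>0$. There is $c=c(p,d,\delta)>0$ such that the
following holds for every $f:\F^n\to\F$ with $\deg(f)\le d$ and
$\|f\|_{U^k}\ge\delta$.
\begin{enumerate}
\item\label{it:global} If $k\le p+1$, or if $[k,d]$ contains no multiple of $p$,
then $\cor_k(f,\F^n)\ge c$.
\item\label{it:local} Otherwise $t=\min(k-p,\lfloor d/p\rfloor)$ is at least $2$,
and $\cor_k(f,W)\ge c$ for some flat $W$ with
$\dim(W)\ge\lfloor c\,n^{1/(t-1)}\rfloor$.
\end{enumerate}
Moreover, in the second case there are polynomials $f_n:\F^n\to\F$ of degree at
most $d$, with $\|f_n\|_{U^k}\ge1/\sqrt2$, such that
$$\max\left\{\cor_k(f_n,W)\;:\;\dim(W)\ge C_t\,n^{1/(t-1)}\right\}
\longrightarrow0\qquad(n\to\infty)\;.$$
Here $C_t$ depends only on $t$, and $C_2=3/4$.
\end{introthm}

The cases $k\le p+1$ and $d<p$ of Item~\ref{it:global} are known \cite{BSST,GT}.
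The question of \cite{HS} is the case $k=d$. There, correlation on a flat of
linear dimension is guaranteed if and only if $p\nmid d$ or $d\le 2p$. Over
$\F_2$ it fails for every even $d\ge6$, and the correct dimension is
$n^{2/(d-2)}$. When $k=d$ we also obtain a partition, as in \cite{HS}.

\begin{introthm}[correlation on all cosets]\label{thm:cosets}
Let $d=pt$ with $t\ge2$, and let $\delta>0$. There is $c=c(p,d,\delta)>0$ such
that if $\deg(f)\le d$ and $\|f\|_{U^d}\ge\delta$, then some subspace $U$ with
$\dim(U)\ge\lfloor c\,n^{1/(t-1)}\rfloor$ satisfies $\cor_d(f,x+U)\ge c$ for
every $x\in\F^n$.
\end{introthm}

Next we drop the assumption that the function is a polynomial. We call a random
flat $W$ a \emph{uniform cover} if a uniformly chosen point of $W$ is uniformly
distributed in $\F^n$.

\begin{introthm}[arbitrary functions]\label{thm:functions}
Let $k\ge p+2$ and $t=k-p$. There is $c=c(p,k)>0$ with the following properties.
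\begin{enumerate}
\item\label{it:fpos} If $|\varphi|\le1$ and $\|\varphi\|_{U^k}\ge\delta$, then
some uniform cover $W$ satisfies
$\E_W[\cor_k(\varphi,W)]\ge\epsilon(p,k,\delta)>0$. Its flats have dimension at
least $\lfloor c\,n^{1/(t-1)}\rfloor$ if $p=2$, and at least
$\lfloor c\,n^{1/(t-1)!}\rfloor$ if $p$ is odd.
\item\label{it:fneg} For all large $n$ there is $\varphi$ with $|\varphi|=1$ and
$\|\varphi\|_{U^k}=1$ such that $\cor_k(\varphi,W)\le p^{-c\dim(W)}$ whenever
$\dim(W)\ge C_t\,n^{1/(t-1)}$.
\end{enumerate}
\end{introthm}

Thus over $\F_2$ the exponent is $1/(k-3)$ for every $k\ge4$. For odd $p$ the two
items match only when $k\le p+3$.

Finally we consider equality in place of correlation. Here $d/p$ is replaced by
$d/2$, and we also find the dependence on the norm.

\begin{introthm}[lowering the degree]\label{thm:drop}
Let $d\ge4$, let $r\ge1$ be an integer, and set
$$m^*=(n/r)^{1/(\lfloor d/2\rfloor-1)}+n^{1/(d-1)}\;.$$
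There are $c,C>0$, depending only on $d$, such that the following holds.
\begin{enumerate}
\item\label{it:dpos} If $\deg(f)\le d$ and $\|f\|_{U^d}\ge p^{-r}$, then $f$ has
degree less than $d$ on every coset of some subspace of dimension at least
$\lfloor c\,m^*\rfloor$.
\item\label{it:dneg} Some $f$ with $\deg(f)\le d$ and $\|f\|_{U^d}\ge p^{-r}$ has
degree $d$ on every flat of dimension at least $C\,m^*$.
\end{enumerate}
\end{introthm}

So the partition theorem of \cite{HS} extends to quintics and, as its authors
expected, it does not extend to all degrees: it fails from degree six on. For
quartics the dimension improves to $\Omega(n/\log(2/\delta))$.
Item~\ref{it:dpos} is a short consequence of \cite{CY}, and Item~\ref{it:dneg}
shows that this deduction loses nothing.

\begin{remark}
The dependence on $n$ in Theorems~\ref{thm:main} and \ref{thm:cosets} is optimal.
We do not quantify the dependence on $\delta$ in
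Theorems~\ref{thm:main}--\ref{thm:functions}, which rest on qualitative results
of \cite{TZ}.
\end{remark}

\subsection{Proof Technique}

A function with high $U^k$ norm correlates with a nonclassical polynomial $P$ of
degree less than $k$. On any flat where $pP$ is constant, $P$ is an ordinary
polynomial plus a constant. A polynomial of degree $t$ can be made constant in
dimension $n^{1/(t-1)}$, so the relevant parameter is the degree of $pP$. It is
always at most $k-p$.

When the function is a polynomial $f$ of degree $d$ there is a second constraint.
We write $f$ as a function of a regular family of nonclassical polynomials, and
show that $f$ can only use those base $p$ digits of the family whose ordinary
degree is at most $d$. This gives $\deg(pP)\le d/p$.

It is not enough to find some flat on which $pP$ is constant, since the
correlation may be lost there. For polynomials we first plant a flat of bounded
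dimension on which all the unwanted Fourier terms have high rank, and then grow
it. Rank cannot decrease as the flat grows, so these terms stay negligible. For
arbitrary functions over $\F_2$ we instead grow a random flat by a sampling rule
that keeps its points exactly uniform.

For the lower bounds we take a random integer polynomial $\tilde Q$ of degree
$t$, and let $f$ be its second digit in base $p$. Then $f$ correlates with
$P=\tilde Q/p^2$, while $pP$ has high rank on every large flat. We apply the
constraint above to a \emph{competing} polynomial $g$ of degree less than
$k\le pt$. It shows that every constituent $P'$ of $g$ has $\deg(pP')<t$, and so
none of them can cancel $P$.

\subsection{Organization}

Section~\ref{sec:prelim} collects the results that we quote.
Section~\ref{sec:structure} proves the main lemma on the structure of a degree
$d$ polynomial. The positive parts of all four theorems are proved in
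Section~\ref{sec:positive}, and the matching examples are given in
Section~\ref{sec:negative}.

\section{Preliminaries}\label{sec:prelim}

We identify polynomials with the functions that they compute. We freely use the
facts that the Gowers norms satisfy the triangle inequality, that
$|\E[\varphi]|=\|\varphi\|_{U^1}\le\|\varphi\|_{U^2}\le\cdots$, and that they are
multiplicative for products of functions in disjoint sets of variables. We also
use the following theorem of Warning.

\begin{thm}[Theorem 6.11 of \cite{LN}]\label{thm:warning}
If polynomials on $\F^n$ whose degrees sum to $D$ have a common zero, then they
have at least $p^{n-D}$ common zeros.
\end{thm}

\subsection{Multilinear forms}

For an $s$-linear form $T$ let $\bias(T)=\E[\omega^T]$ and
$\arank(T)=-\log_p\bias(T)$. The bias is the probability that $T$ vanishes
identically in its last argument when the other arguments are random. It cannot
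decrease when all the arguments are restricted to a subspace \cite{Lov}. For
$s\ge2$, the partition rank $\prank(T)$ is the least $r$ such that
$T=\sum_{i=1}^rA_iB_i$, where $A_i$ and $B_i$ are multilinear in complementary
nonempty sets of arguments.

\begin{thm}[Theorem 1.1 of \cite{CY}]\label{thm:CY}
For every $s\ge2$ there is $K_s$ such that $\prank(T)\le K_s\,\arank(T)$ for
every $s$-linear form $T$ over a finite field.
\end{thm}

\subsection{Nonclassical polynomials}

Let $\Delta_hP(x)=P(x+h)-P(x)$. A function $P:\F^n\to\R/\Z$ is a
\emph{nonclassical polynomial} of degree at most $s$ if all its $(s+1)$-fold
derivatives vanish. Constants have degree $0$. The nonclassical polynomials with
values in $\frac1p\Z/\Z$ are the functions $g/p$, where $g$ is an ordinary
polynomial of the same degree. The word polynomial, used alone, always means an
ordinary one.

Multiplication by $e(P)$ preserves the $U^k$ norm when $\deg(P)<k$. If
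$\deg(P)\le s$ then
$$d^sP(h_1,\ldots,h_s)=\Delta_{h_1}\cdots\Delta_{h_s}P$$
is an $s$-linear form with values in $\frac1p\Z/\Z\cong\F$, and
$\|e(P)\|_{U^s}^{2^s}=\bias(d^sP)$. This form vanishes on a subspace $U$ if and
only if $P$ has degree less than $s$ on one, equivalently on every, coset of $U$.

For $x\in\F$ let $|x|\in\{0,\ldots,p-1\}$ be its representative. For
$a\in\{0,\ldots,p-1\}^n$ write $|x|^a=\prod_i|x_i|^{a_i}$ and $|a|=\sum_ia_i$.

\begin{thm}[Tao and Ziegler \cite{TZ}]\label{thm:TZ}
Let $s\ge1$. In what follows, no constant depends on $n$.
\begin{enumerate}
\item\label{tz:mono} The nonclassical polynomials of degree at most $s$ are
exactly the functions
$$P(x)=P(0)+\sum_{l\ge0}\;\sum_{0<|a|\le s-l(p-1)}\frac{c_{a,l}|x|^a}{p^{l+1}}\;,
\qquad c_{a,l}\in\{0,\ldots,p-1\}\;,$$
and the coefficients are unique. In particular $\deg(pP)\le\max(s-p+1,0)$.
\item\label{tz:inverse} If $|\varphi|\le1$ and $\|\varphi\|_{U^s}\ge\delta$, then
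$|\E[\varphi\cdot e(-P)]|\ge\epsilon(p,s,\delta)>0$ for some nonclassical $P$ of
degree less than $s$.
\item\label{tz:rank} If $\deg(P)\le s$ and $\|e(P)\|_{U^s}\ge\delta$, then $P$ is
a function of $O_{p,s,\delta}(1)$ nonclassical polynomials of degree less than
$s$.
\item\label{tz:root} Suppose that $\deg(P)\le s$ and that $P$ is a function of
$K$ nonclassical polynomials of degree less than $s$. Then $P=pP'$, where
$\deg(P')\le s+p-1$ and $P'$ is a function of $O_{p,s,K}(1)$ nonclassical
polynomials of degree less than $s+p-1$.
\end{enumerate}
\end{thm}

These are Lemma 1.7, Theorem 1.11, Theorem 1.20 and the exact roots theorem
(Theorem 4.1, stated there for ultralimits) of \cite{TZ}.

\begin{definition}
The \emph{weight} of a nonclassical polynomial $P$ is
$$\wt(P)=\max_{l\ge0}\;p^l\deg(p^lP)\;.$$
\end{definition}

Clearly $\deg(pP)\le\wt(P)/p$, and the functions of weight at most $w$ form a
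group. The weight controls the ordinary degree of the digits of $P$.

\begin{lemma}\label{lem:digits}
Suppose that $P(0)=0$ and $p^{j+1}P=0$, and write $P=N/p^{j+1}$ with $N$ defined
modulo $p^{j+1}$. Then each of the $j+1$ base $p$ digits of $N$ is a polynomial
of degree at most $\wt(P)$.
\end{lemma}

\begin{proof}
Let $w=\wt(P)$. By Theorem~\ref{thm:TZ}(\ref{tz:mono}) we may take
$N=\sum c_{a,l}\,p^{j-l}|x|^a$, where $|a|\le\deg(p^lP)\le w/p^l$ in every
nonzero term. Hence, in $\F[z]$,
$$(1+z)^{N}=\prod_{a,l}\left(1+z^{p^{j-l}}\right)^{c_{a,l}|x|^a}\;.$$
In one factor, the coefficient of $z^{E}$ with $E=ip^{j-l}$ is
$\binom{c_{a,l}|x|^a}{i}$. This is an integer valued polynomial of degree $i|a|$
in $|x_1|,\ldots,|x_n|$. It is therefore an integer combination of products
$\prod_v\binom{|x_v|}{b_v}$ with $\sum_vb_v\le i|a|$. Products with some
$b_v\ge p$ vanish, and the others are polynomials of degree $\sum_v b_v$ modulo
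$p$. So the coefficient of $z^E$ has degree at most $Ew/p^j$ in each factor, and
hence also in the product. By Lucas' theorem, the digits of $N$ are the
coefficients of $z,z^p,\ldots,z^{p^j}$.
\end{proof}

If $\deg(P)\le s$, then the lemma applies to $P-P(0)$ with $j+1=s$, and
$\wt(P)\le sp^s$. Applying Theorem~\ref{thm:warning} to the digits gives the
following.

\begin{lemma}\label{lem:fiber}
Every nonempty common level set of $N$ nonclassical polynomials of degree at most
$s$ on $\F^n$ has at least $p^{\,n-s^2p^sN}$ points.
\end{lemma}

\section{The structure of a degree $d$ polynomial}\label{sec:structure}

The goal of this section is to write a polynomial of degree $d$ as a function of
a regular family of nonclassical polynomials of \emph{weight} at most $d$. The
first two lemmas are versions of the regularity and equidistribution results of
\cite{TZ,BFHHL}. Since conventions about degrees vary, and since they matter
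here, we include the proofs.

\subsection{Uniform systems}

\begin{definition}
Let $D\ge1$ and $j\ge0$. We say that $P$ has \emph{type} $(D,j)$ if $P(0)=0$,
$p^{j+1}P=0$ and $\deg(P)\le D+j(p-1)$. A \emph{system} is a list
$\bP=(P_1,\ldots,P_m)$ with a type $(D_i,j_i)$ specified for each $P_i$. We call
$d_i=D_i+j_i(p-1)$ the \emph{nominal degree} of $P_i$.
\end{definition}

A system takes values in $G=\prod_i(p^{-j_i-1}\Z/\Z)$. The characters of $G$ are
indexed by $\lambda\in\widehat G=\prod_i\Z/p^{j_i+1}\Z$. If $\lambda_i\ne0$ and
$p^s$ is the largest power of $p$ dividing it, we give $\lambda_iP_i$ the nominal
degree $d_i-s(p-1)$. Let $\nd(\lambda)$ be the largest of these numbers, with
$\nd(0)=0$. By Theorem~\ref{thm:TZ}(\ref{tz:mono}), the function
$\lambda\bP=\sum_i\lambda_iP_i$ has degree at most $\nd(\lambda)$. If all
$d_i\le d$ then $|G|\le p^{dm}$. We also note that
\begin{equation}\label{eq:bernoulli}
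D+i(p-1)\le p^iD\qquad(D\ge1,\ i\ge0)\;,
\end{equation}
so a function of type $(D,j)$ has weight at most $p^jD$.

\begin{definition}
A system is \emph{$\eta$-uniform} if
$\|e(\lambda\bP)\|_{U^{\nd(\lambda)}}\le\eta$ for every $\lambda\ne0$.
\end{definition}

\begin{lemma}\label{lem:regularity}
For all $d,m_0$ and every positive function $\eta(\cdot)$ there is $M$ such that
any $m_0$ nonclassical polynomials of degree at most $d$ are functions of an
$\eta(m)$-uniform system with $m\le M$ members, all of nominal degree at most
$d$.
\end{lemma}

\begin{proof}
After subtracting its value at $0$, a nonclassical polynomial of degree $s\ge1$
has a type of nominal degree $s$, with $j=\lfloor(s-1)/(p-1)\rfloor$. Constants
can be discarded. This gives an initial system.

Suppose that the current system is not $\eta(m)$-uniform, and that $\lambda$
witnesses this. Let $s=\nd(\lambda)$, and let $Q=\sum_{i\in I}\lambda_iP_i$ be
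the sum of the terms of nominal degree exactly $s$. The other terms have lower
degree, so by Theorem~\ref{thm:TZ}(\ref{tz:rank}), $Q$ is a function of boundedly
many nonclassical polynomials of degree less than $s$.

Regard the $\lambda_i$ as integers. Let $p^b$ be the largest power of $p$ that
divides $\lambda_i$ for all $i\in I$, and choose $i_0\in I$ with
$p^{b+1}\nmid\lambda_{i_0}$. Then $b\le j_{i_0}$, and
$R=\sum_{i\in I}(\lambda_i/p^b)P_i$ has degree at most $s+b(p-1)=d_{i_0}$.
Applying Theorem~\ref{thm:TZ}(\ref{tz:root}) $b$ times gives $R'$ with
$p^bR'=Q$ and $\deg(R')\le d_{i_0}$, which is a function of boundedly many
nonclassical polynomials of degree less than $d_{i_0}$. As $Q(0)=0$, we may
assume that $R'(0)=0$.

Now $p^b(R-R')=0$. So either $b=0$ and $R=R'$, or $R-R'$ has a type of nominal
degree $d_{i_0}$ with second entry $b-1<j_{i_0}$. Since $P_{i_0}$ occurs in $R$
with a coefficient prime to $p$, it is determined by $R-R'$, $R'$ and the other
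$P_i$. We replace $P_{i_0}$ by $R-R'$ (if $b>0$) and by the lower degree
functions that determine $R'$.

Each such step replaces one pair $(d_i,j_i)$ by lexicographically smaller pairs,
whose number is bounded in terms of $p,d$ and $\eta(m)$. The tree of possible
multisets of pairs is thus finitely branching and has no infinite path. By
K\H{o}nig's lemma it is finite, which gives $M$.
\end{proof}

The next lemma says that the restriction of a uniform system to a small flat can
be prescribed at will.

\begin{lemma}\label{lem:onto}
Let $\bP$ be $\eta$-uniform, where $\eta<|G|^{-p^L}$. For each $i$ let
$S_i:\F^L\to p^{-j_i-1}\Z/\Z$ have degree at most $d_i$. Then there is an affine
map $A:\F^L\to\F^n$ with $P_i\circ A=S_i$ for all $i$.
\end{lemma}

\begin{proof}
The admissible tuples $(S_1,\ldots,S_m)$ form a group $H$ of order at most
$|G|^{p^L}$, and $\bP\circ A\in H$ for every $A$. By Fourier inversion, it
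suffices to show that $|\E_A[\chi(\bP\circ A)]|\le\eta$ for each nontrivial
character $\chi$ of $H$, where $A$ is a uniformly random affine map.

Every character has the form $\chi(S)=e(\sum_{i,u}\lambda_{i,u}S_i(u))$ with
integer coefficients. For $a\in\{0,\ldots,p-1\}^L$ let $\Delta^a$ denote taking
$a_l$ derivatives in the $l$-th coordinate direction, for each $l$. By Newton's
interpolation formula,
$$\chi(S)=e\Big(\sum_{i,a}\mu_{i,a}\,\Delta^aS_i(0)\Big)$$
for some $\mu_a=(\mu_{i,a})_i\in\widehat G$. If $|a|$ exceeds the nominal degree
of $\mu_{i,a}P_i$, then the corresponding term vanishes on $H$, and we set
$\mu_{i,a}=0$. As $\chi$ is nontrivial, some $\mu_a$ remains nonzero. Fix such an
$a$ with $|a|$ maximal, and note that $|a|\le\nd(\mu_a)$. Expanding the
derivatives gives
$$\chi(\bP\circ A)=e\big(\mu_a\bP(A(a))\big)\prod_{u}\varphi_u(A(u))\;,$$
where $|\varphi_u|=1$, and the product is over points $u\ne a$ with $|u|\le|a|$.
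Each such $u$ has a coordinate with $u_l<a_l$.

If $a=0$, the expectation is $\E[e(\mu_a\bP)]$ and we are done. Otherwise take
$|a|$ independent uniform vectors $z_{l,b}\in\F^n$, for $0\le b<a_l$, and replace
$A$ by the equally distributed map
$$u\mapsto A(u)+\sum_{l,b}\frac{u_l-b}{a_l-b}\,z_{l,b}\;.$$
The point $A(a)$ moves by $\sum z_{l,b}$, whereas each of the other factors is
independent of some $z_{l,b}$. Applying the Cauchy--Schwarz inequality once for
each $z_{l,b}$ bounds the expectation by $\|e(\mu_a\bP)\|_{U^{|a|}}$. This is at
most $\eta$, because $|a|\le\nd(\mu_a)$.
\end{proof}

\subsection{Bounding the weights}

The idea of reading off degree constraints by substituting into a regular family
goes back to \cite{TZ,BFHHL}. We need it in the following form.

\begin{lemma}[Main Lemma]\label{lem:main}
For all $1\le d'\le d$, all $m_0$ and every positive function $\eta(\cdot)$ there
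is $M$ with the following property. Let $f:\F^n\to\F$ have degree at most $d$,
and suppose that it is a function of $m_0$ nonclassical polynomials of degree at
most $d'$. Then $f=\Gamma(\bP)$ for some $\Gamma:G\to\F$ and some
$\eta(m)$-uniform system with $m\le M$ members, whose types satisfy
$$d_i\le d'\qquad\mbox{and}\qquad p^{j_i}D_i\le d\;.$$
In particular, $\wt(\lambda\bP)\le d$ for all $\lambda$.
\end{lemma}

Note that the hypothesis always holds with $d'=d$ and $m_0=1$.

\begin{proof}
We may assume that $\eta(m)<p^{-dmp^{2d}}$, so that Lemma~\ref{lem:onto} is
available for all $L\le2d$. Lemma~\ref{lem:regularity} gives $f=\Gamma(\bP)$ with
$d_i\le d'$. Fix $i$ and write $(D,j)=(D_i,j_i)$. Let $\tau$ be the operator on
functions $G\to\F$ that shifts the $i$-th coordinate by $p^{-j-1}$, and let
$q=\lfloor d/D\rfloor+1$. We claim that
\begin{equation}\label{eq:nilpotent}
(\tau-1)^q\,\Gamma=0\;.
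\end{equation}

Let $y\in G$ and $L=qD$, so that $d<L\le2d$. By Lemma~\ref{lem:onto} there is an
affine map $A$ on $\F^L$ with $P_l\circ A\equiv y_l$ for $l\ne i$, and
$$P_i(A(u))=y_i+\frac1{p^{j+1}}\sum_{s=1}^{q}|u_{s,1}|\cdots|u_{s,D}|\;.$$
For a single block of $D$ variables we have
$\sum_{u\in\{0,1\}^D}(-1)^{D-|u|}\tau^{u_1\cdots u_D}=\tau-1$. Therefore
$$\big((\tau-1)^q\,\Gamma\big)(y)=\sum_{u\in\{0,1\}^L}(-1)^{L-|u|}f(A(u))\;.$$
The right hand side is an $L$-fold derivative of $f$, so it is zero. This proves
\eqref{eq:nilpotent}.

Let $b$ be minimal with $p^bD>d$. Then $b\ge1$ and $p^b\ge q$. Since $\Gamma$
takes values in $\F$,
$$(\tau^{p^b}-1)\Gamma=(\tau-1)^{p^b}\Gamma=0\;.$$
If $b>j$ then already $p^jD\le d$. Otherwise, the last equation says that
$\Gamma$ depends on $P_i$ only through $p^{j+1-b}P_i$. We replace $P_i$ by this
multiple, which has type $(D,b-1)$, where $p^{b-1}D\le d$. Doing so for every $i$
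changes neither $m$ nor the nominal degrees of the surviving multiples, so the
system remains $\eta(m)$-uniform.
\end{proof}

We will use the lemma through the Fourier expansion of $\omega^\Gamma$, namely
\begin{equation}\label{eq:fourier}
\omega^f=\sum_{\lambda\in\widehat G}\gamma_\lambda\,e(\lambda\bP)\;,
\qquad|\gamma_\lambda|\le1\;.
\end{equation}

\section{Correlation on large subspaces}\label{sec:positive}

\subsection{Finding a `good' subspace}

The first two lemmas use the greedy argument of Cohen and Tal \cite{CT}.

\begin{lemma}\label{lem:forms}
Let $s\ge2$ and $N\ge1$. Any $N$ multilinear forms on $\F^n$, of orders between
$1$ and $s$, vanish identically on a common subspace of dimension at least
$\big\lfloor\big(n/((s^2+1)N)\big)^{1/(s-1)}\big\rfloor$.
\end{lemma}

\begin{proof}
Let $U$ be a maximal such subspace, with basis $u_1,\ldots,u_m$. Require each
form to vanish on all tuples from $\{u_1,\ldots,u_m,h\}$ that contain $h$. These
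are at most $sN(m+1)^{s-1}$ equations of degree at most $s$ in $h$, and $h=0$
solves them. By maximality every solution lies in $U$. Hence
Theorem~\ref{thm:warning} gives $n\le m+s^2N(m+1)^{s-1}<(s^2+1)N(m+1)^{s-1}$.
\end{proof}

For the next two lemmas we use a simple observation. Let $\deg(R)\le t$, let $U$
have dimension $m$, and let $\Delta^a$ denote iterated derivatives along a basis
of $U$. Suppose that $R$ is constant on $x+U$. Then
\begin{equation}\label{eq:jets}
R\equiv R(x)\mbox{ on }y+U\quad\Longleftrightarrow\quad
\Delta^aR(y)=\Delta^aR(x)\mbox{ for all }|a|<t\;.
\end{equation}
Indeed, the values $\Delta^aR(y)$ determine $R$ on $y+U$, and those with
$|a|\ge t$ do not depend on $y$. There are at most $(m+1)^{t-1}$ conditions in
\eqref{eq:jets}.

\begin{lemma}\label{lem:extend}
Let $t\ge2$. If $N\ge1$ nonclassical polynomials of degree at most $t$ are
constant on a flat $W_0$, then they are constant on a flat $W\supseteq W_0$ of
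dimension at least $\lfloor c\,(n/N)^{1/(t-1)}\rfloor$, where $c=c(p,t)>0$.
\end{lemma}

\begin{proof}
Let $W=x+U$ be a maximal such flat, and let $m=\dim(U)$. Impose \eqref{eq:jets}
for each of the $N$ functions and each point $y=x+bh$ with $b\in\F$. These are at
most $pN(m+1)^{t-1}$ nonclassical equations of degree at most $t$ in $h$. They
are solved by $h=0$, and by maximality only by elements of $U$.
Lemma~\ref{lem:fiber} gives $n\le m+t^2p^{t+1}N(m+1)^{t-1}$.
\end{proof}

For an arbitrary function one flat is not enough, and we need many flats that
cover the space evenly. The partition argument of \cite{CT} gives the exponent
$1/(t-1)!$. Over $\F_2$ we reach the optimal exponent by repeatedly taking
conditionally independent copies of a point, in the manner of the cube measures
of Host and Kra \cite{HK}.

\begin{lemma}\label{lem:cover}
Let $t\ge2$ and let $R$ be a nonclassical polynomial of degree at most $t$. There
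is a uniform cover on each of whose flats $R$ is constant. The flats have
dimension at least $\lfloor c\,n^{1/(t-1)}\rfloor$ if $p=2$, and at least
$\lfloor c\,n^{1/(t-1)!}\rfloor$ for any $p$, where $c=c(p,t)>0$.
\end{lemma}

\begin{proof}
For the second bound, apply Lemma~\ref{lem:forms} to $d^tR$. This partitions the
space into flats on which $\deg(R)\le t-1$. Repeat inside each flat until the
degree is at most one, and then take level sets. Let $W$ be the part that
contains a uniformly random point.

Now let $p=2$. Choose $x\in\F^n$ uniformly and put $\rho=R(x)$. We choose
linearly independent directions $h_1,h_2,\ldots$ one at a time. Let
$U_j=\mathrm{span}(h_1,\ldots,h_j)$ and
$$Z_j=\{y\;:\;R\equiv\rho\mbox{ on }y+U_j\}\;.$$
This is a union of cosets of $U_j$, and it is determined by
$\rho,h_1,\ldots,h_j$. We maintain the following property.
\begin{quote}
Conditioned on $\rho,h_1,\ldots,h_j$, the point $x$ is uniform in $Z_j$.
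\end{quote}
It holds for $j=0$. Suppose that it holds for some
$j<m=\lfloor c\,n^{1/(t-1)}\rfloor$. By \eqref{eq:jets} and
Lemma~\ref{lem:fiber}, if $c$ is small enough then
$$|Z_j|\ge2^{\,n-t^22^t(j+1)^{t-1}}>2^j\;.$$
So we can choose $x'$ uniformly from $Z_j\setminus(x+U_j)$, and set
$h_{j+1}=x+x'$. The number of choices for $x'$ does not depend on $x$. Hence
$(x,x')$ is uniform among the pairs of points of $Z_j$ that lie in different
cosets of $U_j$. Conditioned also on $h_{j+1}$, the point $x$ is therefore
uniform in $Z_j\cap(Z_j+h_{j+1})$. As $p=2$, this set is $Z_{j+1}$.

Let $W=x+U_m$. Given $\rho,h_1,\ldots,h_m$, the distribution of $x$ is invariant
under translation by $U_m$. So a random point of $W$ has the same distribution as
$x$, which is uniform in $\F^n$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Items \ref{it:global} and
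\ref{it:local}]
Apply Lemma~\ref{lem:main} with $d'=d$ and with
$\eta(m)\le\delta/(4p^{2dm})$. One more requirement on $\eta(m)$, depending only
on $p,d,\delta$ and $m$, appears below. In \eqref{eq:fourier}, the terms with
$\nd(\lambda)\ge k$ have total $U^k$ norm at most $|G|\eta(m)\le\delta/2$. Hence
there is $\mu\in\widehat G$ with
$$\nd(\mu)<k\qquad\mbox{and}\qquad|\gamma_\mu|\ge\frac{\delta}{2|G|}\;.$$
Let $P=\mu\bP$. Then $\deg(P)<k$ and $\wt(P)\le d$.

\medskip\noindent\emph{Item \ref{it:global}.} By uniformity,
$$\left|\E[\omega^fe(-P)]\right|\ge|\gamma_\mu|-|G|\eta(m)
\ge\frac{\delta}{4|G|}\;.$$
We check that $\wt(P)<k$. For $l\ge1$, the number $p^l\deg(p^lP)$ is a multiple
of $p$ that is at most $d$. So it is less than $k$ if $[k,d]$ contains no
multiple of $p$. If instead $k\le p+1$, then $p^2P$ is constant, and
$\deg(pP)\le1$ with equality only if $\deg(P)=p$. Thus $\wt(P)=\deg(P)<k$.

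By Lemma~\ref{lem:digits}, $e(P)$ is a function of at most $d$ polynomials of
degree less than $k$. It is therefore a combination of at most $p^d$ phases
$\omega^g$ with $\deg(g)<k$, with coefficients of modulus at most one. One of
these has correlation at least $\delta/(4p^d|G|)$ with $\omega^f$.

\medskip\noindent\emph{Item \ref{it:local}.} Here $k\ge p+2$ and $d\ge2p$, so
$t\ge2$. Consider the subgroup
$$\Lambda=\{\lambda\in\widehat G\;:\;\nd(\lambda)\le t\}\;.$$
It contains $p\mu$. Indeed, a nonzero term of $p\mu\bP$ has nominal degree
$D_i+l(p-1)$ for some $l<j_i$. This is at most $k-p$ since $\nd(\mu)<k$, and it
is at most $p^{l}D_i\le d/p$ by \eqref{eq:bernoulli}.

The function
$y\mapsto\sum_{\lambda\in\Lambda}\gamma_{\mu+\lambda}e(\lambda y)$ has mean
$\gamma_\mu$ on $G$. Fix $y\in G$ at which its modulus is at least
$|\gamma_\mu|$. We shall find a large flat $W$ such that
\begin{equation}\label{eq:goal}
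\lambda\bP\equiv\lambda y\mbox{ on }W\quad(\lambda\in\Lambda)\;,\qquad\quad
\left|\E_W[e(\lambda\bP)]\right|\le\frac{\delta}{4|G|^2}
\quad(\lambda\notin\Lambda)\;.
\end{equation}
This suffices. By \eqref{eq:fourier} and \eqref{eq:goal} we get
$|\E_W[\omega^fe(-P)]|\ge\delta/(4|G|)$. Moreover $pP$ is constant on $W$, so on
$W$ the function $P$ is a constant plus $g/p$, with $\deg(g)<k$.

We first plant a small flat. Let $b_i$ be the number of $l\in\{0,\ldots,j_i\}$
with $d_i-l(p-1)>t$. If $b_i=0$ put $S_i=0$. Otherwise let
$D_i'=d_i-(b_i-1)(p-1)$ and
$$S_i(u)=\frac1{p^{b_i}}\sum_{s=1}^{K}|u_{i,s,1}|\cdots|u_{i,s,D_i'}|\;,$$
where all the variables are distinct and $K$ is chosen below. This uses
$L\le dmK$ variables. If $\lambda\in\Lambda$, then $p^{b_i}$ divides $\lambda_i$
for each $i$, and so $\lambda S=0$.

Let $\lambda\notin\Lambda$, and choose $i$ for which $\lambda_iP_i$ has nominal
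degree $\nd(\lambda)$. By Theorem~\ref{thm:TZ}(\ref{tz:mono}), each of the $K$
summands of $\lambda_iS_i$ has degree exactly $\nd(\lambda)$. So its phase has
$U^{\nd(\lambda)}$ norm less than one. There are only finitely many possible
summands, up to the names of the variables, so this norm is at most some
$\theta=\theta(p,d)<1$. By multiplicativity,
$$\|e(\lambda S)\|_{U^{\nd(\lambda)}}\le\theta^K\;.$$
Choose $K=K(p,d,\delta,m)$ with $\theta^K\le\delta/(4p^{2dm})$. Our last
requirement is that $\eta(m)<p^{-dmp^{dmK}}$. Then Lemma~\ref{lem:onto} gives an
affine map $A$ with $\bP\circ A=y+S$. Let $W_0$ be its image.

The functions $\lambda\bP$ with $\lambda\in\Lambda$ have degree at most $t$ and
are constant on $W_0$. By Lemma~\ref{lem:extend} they remain constant on a flat
$W\supseteq W_0$ of dimension at least
$\lfloor c(p,t)(n/|G|)^{1/(t-1)}\rfloor$. Let $\lambda\notin\Lambda$ and
$s=\nd(\lambda)$. The bias of $d^s(\lambda\bP)$ on the directions of $W$ is at
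most its bias on the directions of $W_0$. Therefore
$$\left|\E_W[e(\lambda\bP)]\right|\le\|e(\lambda\bP)\|_{U^s(W)}
\le\|e(\lambda\bP)\|_{U^s(W_0)}=\|e(\lambda S)\|_{U^s}\le\theta^K\;.$$
This proves \eqref{eq:goal}. As $|G|$ is bounded in terms of $p,d$ and $\delta$,
we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosets}]
By Theorem~\ref{thm:TZ}(\ref{tz:rank}), Lemma~\ref{lem:main} applies with
$d'=d-1$. So $f$ is a function of $m=O_{p,d,\delta}(1)$ nonclassical polynomials
$P_i$ with $\deg(P_i)<d$ and $\wt(P_i)\le d$. For each $i$, and each $l\ge1$ such
that $p^l$ divides $d$, the function $p^lP_i$ has degree at most $s=d/p^l\le t$.
Let $U$ be the subspace that Lemma~\ref{lem:forms} gives for all the
corresponding forms $d^s(p^lP_i)$. It has the required dimension.

On each coset of $U$ we now have $p^l\deg(p^lP_i)<d$ for every $l\ge0$. That is,
the restriction of $P_i$ has weight less than $d$. By Lemma~\ref{lem:digits}, on
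this coset $f$ is a function of at most $dm$ polynomials of degree less than $d$.
So $\omega^f$ is a combination of at most $p^{dm}$ phases of degree less than
$d$, with coefficients of modulus at most one. Taking the inner product with
$\omega^f$ shows that one of them has correlation at least $p^{-dm}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}, Item \ref{it:fpos}]
By Theorem~\ref{thm:TZ}(\ref{tz:inverse}) there is $P$ of degree less than $k$
with $|\E[\varphi\cdot e(-P)]|\ge\epsilon$. Since $\deg(pP)\le t$,
Lemma~\ref{lem:cover} gives a uniform cover $W$ on whose flats $pP$ is constant.
On each of them, $P$ is a constant plus $g/p$ with $\deg(g)<k$. Hence
$$\E_W[\cor_k(\varphi,W)]\ge
\left|\E_W\E_{x\in W}[\varphi(x)e(-P(x))]\right|\ge\epsilon\;.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}, Item \ref{it:dpos}]
Let $T$ be the $d$-linear form $\Delta_{h_1}\cdots\Delta_{h_d}f$. Then
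$\arank(T)\le2^dr$, so $\prank(T)\le K_d2^dr$ by Theorem~\ref{thm:CY}. In each
term of a decomposition, one factor has order at most $\lfloor d/2\rfloor$. Apply
Lemma~\ref{lem:forms} either to these factors or to $T$ itself, whichever gives
the larger subspace. In both cases $T$ vanishes on it.
\end{proof}

\section{Polynomials that correlate on no large subspace}\label{sec:negative}

\subsection{A polynomial of high rank on all large subspaces}

For $t\ge3$ set $C_t=(6t^t)^{1/(t-1)}$, and recall that $C_2=3/4$.

\begin{lemma}\label{lem:random}
Let $t\ge2$ and let $n$ be large. There is a polynomial $Q$ of degree at most
$t$, with $Q(0)=0$, such that
$$\prank(d^tQ|_U)\ge\frac{\dim(U)}{6t^t}$$
for every subspace $U$ with $\dim(U)\ge C_t\,n^{1/(t-1)}$.
\end{lemma}

\begin{proof}
Write $M=\dim(U)$. For $t=2$ take $Q=\sum_ix_{2i-1}x_{2i}$. Its bilinear form has
rank at least $n-1$, so on $U$ the rank is at least $2M-n-1\ge M/3$.

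For $t\ge3$ choose $Q$ uniformly. The map $Q\mapsto d^tQ|_U$ is linear. The
multilinear monomials in coordinates for $U$ show that its image has dimension at
least $\binom Mt\ge(M/t)^t$. On the other hand, at most
$(2^tp^{2M^{t-1}})^r\le p^{3rM^{t-1}}$ forms on $U$ have partition rank at most
$r$. So a given $U$ fails with probability at most
$p^{-M^t/(2t^t)}\le p^{-3nM}$. There are at most $p^{nM}$ subspaces of dimension
$M$, and $\sum_{M\ge1}p^{-2nM}<1$.
\end{proof}

Next we show that a $p$-th root of a high rank polynomial is unbiased, provided
that its degree is as small as possible. The identity \eqref{eq:diagonal} below,
and a qualitative form of the lemma, are due to Tao and Ziegler \cite{TZ}.
Related roots are used in \cite{BSST}.

\begin{lemma}\label{lem:root}
Let $t\ge2$, and let $S$ be a nonclassical polynomial of degree at most
$s=t+p-1$ on a flat $W$. Then, for some $c=c(p,t)>0$,
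$$\left|\E_W[e(S)]\right|\le p^{-c\cdot\prank(d^t(pS))}\;.$$
\end{lemma}

\begin{proof}
Let $T=d^sS$. From $(1+\Delta_h)^p=1$ we get
$\Delta_h^p=-p\Delta_h-\sum_{i=2}^{p-1}\binom pi\Delta_h^i$. Apply this to
$\Delta_{h_2}\cdots\Delta_{h_t}S$. The terms with $i\ge2$ vanish, because $p$
divides $\binom pi$ and $\deg(pS)\le t$. Thus
\begin{equation}\label{eq:diagonal}
T(\underbrace{h,\ldots,h}_{p},h_2,\ldots,h_t)=-d^t(pS)(h,h_2,\ldots,h_t)\;.
\end{equation}
Write $T=\sum_{i=1}^rA_iB_i$ with $r=\prank(T)$, where the last argument occurs
in $B_i$. After the substitution in \eqref{eq:diagonal}, the $A_i$ are
polynomials of degree at most $s$ in $(h,h_2,\ldots,h_{t-1})$ that vanish at $0$.
By Theorem~\ref{thm:warning} they all vanish with probability at least $p^{-sr}$.
When they do, \eqref{eq:diagonal} is zero for every $h_t$. Hence
$\arank(d^t(pS))\le sr$. Using Theorem~\ref{thm:CY} twice,
$$\prank(d^t(pS))\le sK_tK_s\,\arank(T)\;.$$
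The lemma follows since $|\E_W[e(S)]|\le\bias(T)^{1/2^s}$.
\end{proof}

For the rest of this section let $Q$ be as in Lemma~\ref{lem:random}. Write
$Q=\sum_ac_ax^a$ with individual degrees less than $p$, and set
$$\tilde Q(x)=\sum_a|c_a|\cdot|x|^a\in\Z\;,\qquad P=\frac{\tilde Q}{p^2}\;.$$
Then $\deg(P)\le t+p-1$, $pP=Q/p$ and $\wt(P)\le pt$. The last two lemmas give
the following.

\begin{lemma}\label{lem:hard}
Let $W$ be a flat with $\dim(W)\ge C_t\,n^{1/(t-1)}$. Let $P'$ be a nonclassical
polynomial on $W$ with $\deg(P')\le t+p-1$ and $\deg(pP')<t$. Then
$|\E_W[e(P-P')]|\le p^{-c\dim(W)}$, where $c=c(p,t)>0$.
\end{lemma}

\begin{proof}
For $S=P-P'$, the form $d^t(pS)$ is the restriction of $d^tQ$ to the directions
of $W$. Apply Lemmas~\ref{lem:random} and \ref{lem:root}.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:functions}, Item \ref{it:fneg}]
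Take $\varphi=e(P)$. As $\deg(P)\le t+p-1=k-1$, we have $\|\varphi\|_{U^k}=1$.
For $\deg(g)<k$, apply Lemma~\ref{lem:hard} with $P'=g/p$.
\end{proof}

In Theorem~\ref{thm:main}, the competing polynomial may have degree much larger
than $t+p-1$. This is where we use the Main Lemma a second time.

\begin{proof}[Proof of the last part of Theorem~\ref{thm:main}]
We first note that
\begin{equation}\label{eq:range}
t+p\le k\le pt\le d\;.
\end{equation}
The outer inequalities hold by the definition of $t$. For the middle one,
$p\lfloor d/p\rfloor\ge k$ because $[k,d]$ contains a multiple of $p$, and
$p(k-p)\ge k$ because $k\ge p+2$.

Let $f=f_n$ be the second digit of $\tilde Q$, so that
$\tilde Q\equiv|Q|+p|f|\pmod{p^2}$. By Lemma~\ref{lem:digits},
$\deg(f)\le pt\le d$. We have
$$\omega^f=e(P)\cdot e(-|Q|/p^2)\;.$$
The second factor lies on an arc of the unit circle of length
$2\pi(p-1)/p^2\le\pi/2$. Since $\deg(P)<k$, it follows that
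$\|f\|_{U^k}\ge|\E[e(-|Q|/p^2)]|\ge1/\sqrt2$. The second factor is also a
function of $Q$, so
\begin{equation}\label{eq:expand}
\omega^f=\sum_{b\in\F}\beta_b\,e(P+bQ/p)\;,\qquad|\beta_b|\le1\;.
\end{equation}

Fix $\epsilon>0$, a flat $W$ with $\dim(W)\ge C_t\,n^{1/(t-1)}$, and a polynomial
$g$ of degree less than $k$. Apply Lemma~\ref{lem:main} to $g$ on $W$, with both
degree parameters equal to $k-1$ and with $\eta(m)=\epsilon p^{-km-1}$. This
gives $\omega^g=\sum_\lambda\gamma_\lambda e(\lambda\bP)$, where
$m=O_{p,k,\epsilon}(1)$. By \eqref{eq:expand},
$$\left|\E_W[\omega^{f-g}]\right|\le\sum_{b\in\F}\sum_{\lambda\in\widehat G}
\left|\E_W[e(P+bQ/p-\lambda\bP)]\right|\;.$$
There are two kinds of terms.

If $\nd(\lambda)>t+p-1$, then $P+bQ/p$ has degree less than $\nd(\lambda)$. So
the term is at most $\|e(\lambda\bP)\|_{U^{\nd(\lambda)}(W)}\le\eta(m)$. Together
these terms contribute at most $\epsilon$.

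If $\nd(\lambda)\le t+p-1$, let $P'=\lambda\bP-bQ/p$. Then $\deg(P')\le t+p-1$,
and by \eqref{eq:range},
$$\deg(pP')\le\frac{\wt(\lambda\bP)}p\le\frac{k-1}p<t\;.$$
By Lemma~\ref{lem:hard}, the term is at most $p^{-c\dim(W)}$.

Altogether $\cor_k(f,W)\le\epsilon+O_{p,k,\epsilon}(p^{-c\dim(W)})$, uniformly in
$W$. Since $\dim(W)\to\infty$ and $\epsilon$ is arbitrary, the claim follows.
\end{proof}

\begin{remark}
In the first new case, $p=2$ and $k=d=6$, the decay can be made explicit:
$\cor_6(f,W)\le2^{1-\Omega(M/\sqrt n)}$, where $M=\dim(W)$. Suppose that a
quintic $g$ has correlation at least $2^{-r}$, with $r\ge1$. By
\eqref{eq:expand}, some $S=P+(bQ-g)/2$ has $|\E_W[e(S)]|\ge2^{-r-1}$. Then $d^5S$
has partition rank $O(r)$, and each term has a factor of order at most two. By
Lemma~\ref{lem:forms} and averaging, there is a flat in $W$ of dimension
$m\ge\lfloor\Omega(M/r)\rfloor$ on which $\deg(S)\le4$ and the same lower bound
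holds. Lemma~\ref{lem:hard} with $t=3$ forces $m=O(\sqrt n)$ or $m=O(r)$. As
$M\le n$, both cases give $r=\Omega(M/\sqrt n)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:drop}, Item \ref{it:dneg}]
Let $a=\lfloor d/2\rfloor$ and $b=d-a$. Take
$$f=\sum_{i=1}^rg_ih_i\;,$$
where the $g_i$ and $h_i$ are independent uniform polynomials of degrees at most
$a$ and $b$, respectively. Then $\omega^f$ is a function of $2r$ polynomials of
degree less than $d$. By Parseval's identity, its Fourier coefficients in these
polynomials have $\ell_1$ norm at most $p^r$. Hence
$\|f\|_{U^d}\ge\cor_d(f,\F^n)\ge p^{-r}$ for every outcome.

Fix a subspace $U$ of dimension $2m$, where $m\ge2d$, with coordinates
$y_1,\ldots,y_m,z_1,\ldots,z_m$. The restrictions of the $g_i$ and $h_i$ to $U$
are again independent and uniform. If $\deg(f|_U)<d$, then $f|_U$ contains no
multilinear monomial $y_Iz_J$ with $|I|=a$ and $|J|=b$. Let $A=\binom ma$ and
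$B=\binom mb$, so that $A\le B$. For an $A\times B$ matrix $X$ over $\F$, define
the bilinear form
$$\beta_X(g,h)=\sum_{I,J}X_{I,J}\cdot
\left(\mbox{coefficient of }y_Iz_J\mbox{ in }gh\right)\;.$$
Since $\beta_X(y_I,z_J)=X_{I,J}$, we have $\rank(\beta_X)\ge\rank(X)$. For
uniform $X$ we get
$$\Pr[\deg(f|_U)<d]\le\E_X\E_{g,h}\left[\omega^{\sum_i\beta_X(g_i,h_i)}\right]
=\E_X\left[p^{-r\cdot\rank(\beta_X)}\right]
\le\E_X\left[p^{-r\cdot\rank(X)}\right]\;.$$
If $\rank(X)\le A/2$, then at least $A/2$ rows lie in the span of the preceding
rows, and this span has dimension at most $B/2$. This has probability at most
$2^Ap^{-AB/4}$. Consequently
$$\Pr[\deg(f|_U)<d]\le p^{-rA/2}+2^Ap^{-AB/4}\;.$$
There are at most $p^{2nm}$ choices of $U$. Also $A=\Theta_d(m^a)$ and
$AB=\Theta_d(m^d)$. So the union bound succeeds once $m$ is a large enough
multiple of both $(n/r)^{1/(a-1)}$ and $n^{1/(d-1)}$. Finally, if $f$ has degree
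less than $d$ on a flat, then the same holds on every subspace of its directions.
\end{proof}

\section{Conclusions}

For polynomials of any fixed degree we have found the dimension up to which the
inverse conjecture for the Gowers norm is true, and over $\F_2$ we have done the
same for arbitrary functions. When the degree equals the order of the norm,
equality with a lower degree polynomial is governed by $d/2$, whereas correlation
is governed by $d/p$.

One case is left open. For arbitrary functions, odd $p$ and $t=k-p\ge4$, we only
know that the exponent lies between $1/(t-1)!$ and $1/(t-1)$. The upper value
would follow from extending the first bound of Lemma~\ref{lem:cover} to odd $p$.
Our proof of that bound uses the fact that over $\F_2$ two parallel flats form a
flat. It would also be interesting to know whether, over $\F_2$, the uniform
cover can be replaced by a partition without loss in the exponent, and to find
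the true dependence on $\delta$ in Theorems~\ref{thm:main} and \ref{thm:cosets}.

\end{document}
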